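\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{prob}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\F}[2]{F^{(#2)}_{#1}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}

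\title[Equalities of dimensions]{Equalities of dimensions, content polynomials,\\ and curves with separated variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erickson and Hunziker asked for all equalities between dimensions of simple modules for general linear Lie algebras.
We answer this question for every pair of partitions, up to finitely many ranks.
Apart from the defining representation, infinitely many equalities can arise in only two ways: by moving a fixed number of boxes from each arm of a Young diagram to the corresponding leg, subject to one product condition, or from the plethysms $\bigwedge^2 S^2$ and $\bigwedge^2\bigwedge^2$.
We then prove a general theorem on curves $f(x)=g(y)$.
Suppose that $f$ and $g$ have only integer roots, and that in each case the number of distinct roots is at least $w^{1/2+\ep}$, where $w$ is the length of the interval they span.
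If $f$ has enough distinct roots and is not a proper power, and $g$ has at least two, then every component of genus at most one is a line.
The exponent $1/2$ is best possible.
As a consequence, for all but finitely many pairs of stable families of representations of classical Lie algebras or symmetric groups, and over every number field, all but finitely many equalities of dimensions come from polynomial identities.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{\!\!\!}
\label{sub:opening}
Let $\F{\sigma}{s}$ be the simple $\gl_s$-module whose highest weight is the partition $\sigma$.
For $\sigma=(7,3,2)$ and $s=3,4,5,\ldots$, these modules have dimensions
\[
35,\quad 875,\quad 9625,\quad\ldots
\]
The partition $\tau=(6,2,2,2)$ produces the same infinite sequence, starting at $\gl_4$.
Other coincidences are isolated, such as $\binom{10}{3}=\binom{16}{2}$ between two exterior powers.
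The subject of this paper is the equation
\begin{equation}
\tag{$*$}\label{eq:main}
\dim\F{\sigma}{s}=\dim\F{\tau}{t},
\end{equation}
and the question of which pairs $\sigma,\tau$ behave in the first way.

Two sources of infinitely many solutions are known.
In Frobenius notation, the first is
\begin{equation}
\tag{I}\label{id:I}
\dim\F{(\al+m\mid\al)}{s}=\dim\F{(\al\mid\al+m)}{s+m}.
\end{equation}
Erickson and Hunziker~\cite[Thm.~2.2]{EH} proved this identity in order to explain the dimensions that occur in the correspondence of Enright and Willenbring~\cite{EW}; it also follows from an isomorphism of $\mathfrak{sl}_2$-modules due to King~\cite{King}.
The second source is the pair of classical isomorphisms
\begin{equation}
\tag{II}\label{id:II}
\textstyle\bigwedge^2(S^2\C^s)\cong\F{(3,1)}{s},\qquad \bigwedge^2(\bigwedge^2\C^s)\cong\F{(2,1,1)}{s}.
\end{equation}
Problem~1 of~\cite{EH} asks for all solutions of~\eqref{eq:main}.
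We describe our results in the order in which they are proved.

\subsection{Dimension identities}
The partitions in Section~\ref{sub:opening} are not conjugate, so their identity is not a case of~\eqref{id:I}.
It belongs to the larger family (Proposition~\ref{prop:transfer})
\begin{equation}
\tag{III}\label{id:III}
\dim\F{(\al+m\mid\be)}{s}=\dim\F{(\al\mid\be+m)}{s+m}
\qquad\text{whenever}\qquad
\prod_k\binom{\al_k+m}{m}=\prod_k\binom{\be_k+m}{m}.
\end{equation}
The case $\al=\be$ accounts for an exponentially small share of these identities (Proposition~\ref{prop:many}).

\subsection{The classification}
Our first main result (Theorem~\ref{thm:classification}) says that nothing else occurs.
If $\sigma$ and $\tau$ have at least two boxes each, then~\eqref{eq:main} has infinitely many solutions precisely when it is an instance of~\eqref{id:III}, or when one partition has two boxes and the other is $(3,1)$ or $(2,1,1)$.
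It follows that even when both partitions vary, only $X^{o(1)}$ other equalities with dimension at most $X$ occur in the range $s\ge2|\sigma|$, $t\ge2|\tau|$ (Corollary~\ref{cor:count}).
The proof combines the Bilu--Tichy criterion~\cite{BT} with two facts about content polynomials, which we establish in Section~\ref{sec:content}.

\subsection{Polynomials with many integer roots}
Those two facts depend on the roots being consecutive integers.
For mixed tensors, and for orthogonal and symplectic Lie algebras, the roots of a dimension polynomial have gaps and irregular multiplicities.
Our second main result (Theorem~\ref{thm:dense}) allows this.
Let $f$ have only integer roots, with at least $w^{1/2+\ep}$ distinct roots in an interval of length $w$, where $w$ is large, and assume that $f$ is not a proper power.
For every complex polynomial $g$ with at least two distinct roots, we show that each component of genus at most one of the curve $f(x)=g(y)$ lies on a curve $F(x)=G(y)$, where
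\[
f=\ph\circ F,\qquad g=\ph\circ G,\qquad \deg F\le2.
\]
If the roots of $g$ satisfy the same density condition, then these components are lines.
This last statement fails at the exponent $1/2$.

\subsection{Classical Lie algebras and Bernstein degrees}
With Faltings' theorem, this gives a finiteness theorem over every number field (Theorem~\ref{thm:stable}).
It covers the tensor representations of $\gl_n$, $\so_n$, and $\mathfrak{sp}_n$, the stable families of Specht modules, and the Bernstein degrees of the Wallach representations in~\cite{EH}.
Any two of these can be compared, and equality can be replaced by a prescribed ratio.

\subsection{Open problems and related work}
When $\sigma$ and $\tau$ are columns, \eqref{eq:main} is the equation between binomial coefficients studied by de Weger~\cite{deWeger}.
His conjecture remains open, and so does Problem~1 of~\cite{EH} in its entirety.
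Our finiteness statements are ineffective, and do not list the isolated solutions.

The closest earlier results concern polynomials with simple roots.
Beukers, Shorey, and Tijdeman~\cite{BST} treated two products of consecutive integers, which corresponds to two hook shapes.
We follow them in comparing local extrema and in deducing finiteness from the genus.
Kulkarni and Sury~\cite{KS} allowed an arbitrary polynomial on one side.
Hajdu, Papp, and Tijdeman~\cite{HPT} allowed $O(w^{2/3})$ of $w$ consecutive roots to be missing, and used the connection between decompositions and the Prouhet--Tarry--Escott problem; see also~\cite{HT}.
In Theorem~\ref{thm:dense} only $w^{1/2+\ep}$ roots need to be present, they may be repeated, and the conclusion governs rational points as well as integer points.
On the representation-theoretic side, Paget and Wildon~\cite{PW} found the pairs $\sigma,\tau$ for which infinitely many solutions of~\eqref{eq:main} come from isomorphisms of modules for the principal $\mathfrak{sl}_2$.

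\section{Dimension identities}
\label{sec:identities}

\subsection{Partitions}
All partitions in Sections~\ref{sec:identities}--\ref{sec:classification} are nonempty.
We write $\sigma'$ for the conjugate of $\sigma$, and $\sigma=(\al\mid\be)$ if $\sigma$ has arm lengths $\al_1>\cdots>\al_r\ge0$ and leg lengths $\be_1>\cdots>\be_r\ge0$.
Let $H_\sigma$ be the product of the hook lengths, and put
\[
P_\sigma(x)=\prod_{(i,j)\in\sigma}(x+j-i),\qquad D_\sigma(x)=P_\sigma(x)/H_\sigma.
\]
We call $P_\sigma$ the \emph{content polynomial}.
By the hook--content formula, $\dim\F{\sigma}{s}=D_\sigma(s)$ for $s\ge\sigma'_1$.
A \emph{solution} of~\eqref{eq:main} means a pair of integers $s\ge\sigma'_1$ and $t\ge\tau'_1$.

The $k$th diagonal hook contributes to $P_\sigma$ a factor $Q_k$, whose roots are the integers in the interval $J_k=[-\al_k,\be_k]$, each taken once.
The interval $J_{k+1}$ lies in the interior of $J_k$.
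Thus the distinct roots of $P_\sigma$ are consecutive integers, the largest and smallest are simple, and
\begin{equation}
\label{eq:levels}
J_k\cap\Z=\{\text{roots of $P_\sigma$ with multiplicity at least $k$}\}.
\end{equation}
The largest root is $\sigma'_1-1$, so $D_\sigma(s)$ is strictly increasing for $s\ge\sigma'_1$.

\subsection{Moving boxes from arms to legs}

\begin{prop}
\label{prop:transfer}
Let $m\ge0$ be an integer.
We have $D_\sigma(x)=D_\tau(x+m)$ if and only if $\sigma=(\al+m\mid\be)$ and $\tau=(\al\mid\be+m)$ for a partition $(\al\mid\be)$ such that
\begin{equation}
\label{eq:balance}
\prod_k\binom{\al_k+m}{m}=\prod_k\binom{\be_k+m}{m}.
\end{equation}
\end{prop}

\begin{proof}
The identity holds if and only if $P_\sigma(x)=P_\tau(x+m)$ and $H_\sigma=H_\tau$.
By~\eqref{eq:levels}, the first condition says that the intervals of $\tau$ are those of $\sigma$ translated by $m$.
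This means that $\sigma$ and $\tau$ have the stated form.
Frobenius' formula
\[
H_{(\al\mid\be)}=\frac{\prod_k\al_k!\,\be_k!\;\prod_{k,l}(\al_k+\be_l+1)}{\prod_{k<l}(\al_k-\al_l)(\be_k-\be_l)}
\]
then shows that $H_\sigma/H_\tau$ is the quotient of the two sides of~\eqref{eq:balance}.
\end{proof}

The example in Section~\ref{sub:opening} has $m=1$, $\al=(5,0)$, and $\be=(2,1)$, so that~\eqref{eq:balance} reads $6\cdot1=3\cdot2$.
Interchanging $\al$ and $\be$ inverts $H_\sigma/H_\tau$, which is the content of~\cite[Thm.~2.1]{EH}.

\begin{prop}
\label{prop:many}
Fix $m\ge1$.
The number of partitions $(\al\mid\be)$ inside an $n\times n$ square that satisfy~\eqref{eq:balance} is $4^{n-o(n)}$.
At most $2^n$ of them have $\al=\be$.
\end{prop}

\begin{proof}
View $\al$ and $\be$ as subsets of $\{0,\ldots,n-1\}$; the upper bounds are then clear.
Put $N=n+m$.
The left side of~\eqref{eq:balance} divides $(N!)^m$, whose number of divisors is at most
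\[
\prod_{p\le N\text{ prime}}\Big(1+\frac{mN}{p-1}\Big)\le\prod_{p\le N\text{ prime}}\frac{3mN}{p}=\exp\big(O_m(N/\log N)\big),
\]
by Chebyshev's bound for the number of primes and partial summation.
Sort the $2^n$ subsets by their size and by the value of this product.
There are $e^{o(n)}$ classes, so by the Cauchy--Schwarz inequality at least $4^{n-o(n)}$ ordered pairs lie in a common class.
\end{proof}

\begin{rem}
If $m\ge1$ and $\al\ne\be$, then $\tau$ is neither $\sigma$ nor $\sigma'$.
By~\cite[Thm.~1.4]{PW}, at most two of the resulting equalities come from isomorphisms of modules for the principal $\mathfrak{sl}_2$.
\end{rem}

\section{Decompositions and critical values of content polynomials}
\label{sec:content}

\subsection{\!\!\!}
We will use the following consequence of Rolle's theorem and a count of degrees.
\begin{equation}
\label{eq:rolle}
\parbox{0.86\textwidth}{If a real polynomial $f$ has only real roots, then $f'$ has exactly one root between any two consecutive distinct roots of $f$, and this root is simple. The other roots of $f'$ are roots of $f$.}
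\end{equation}
In particular, for $c\ne0$, every multiple root of $f-c$ is real and double.

\subsection{Decompositions}

\begin{lemma}
\label{lem:decomp}
If $P_\sigma=\ph\circ F$ with $\ph,F\in\C[x]$ and $\deg\ph\ge2$, then $\deg F\le2$.
\end{lemma}

\begin{proof}
Since $P_\sigma$ has a simple root, $\ph$ has at least two distinct roots.
For each root $\theta$ of $\ph$, all roots of $F-\theta$ are integers.
After composing $F$ with a linear polynomial and adjusting $\ph$, we may therefore assume that $F$ is real and that $\ph$ has real roots.
Let $\theta_1<\theta_2$ be the two smallest, and suppose that $n=\deg F\ge3$.

By~\eqref{eq:rolle}, a multiple root of $F'$ would be a root of both $F-\theta_1$ and $F-\theta_2$.
Hence $F'$ has $n-1$ simple real roots.
They cut $\R$ into $n$ closed intervals, on which $F$ is alternately strictly increasing and strictly decreasing.
A root of $F-\theta_j$ of multiplicity $k$ lies in exactly $k$ of these intervals.
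Thus the $i$th interval from the left contains exactly one root $x_i$ of $F-\theta_1$ and exactly one root $y_i$ of $F-\theta_2$.

No root of $P_\sigma$ lies strictly between $x_i$ and $y_i$, so $|y_i-x_i|=1$.
Therefore $y_i-x_i=\pm(-1)^i$, with a sign independent of $i$.
Since $F-\theta_1$ and $F-\theta_2$ differ by a constant and $n\ge3$, we have $\sum x_i=\sum y_i$ and $\sum x_i^2=\sum y_i^2$.
The first equality shows that $n$ is even.
The second gives $\sum_i(-1)^i(x_i+y_i)=0$.
This is impossible, because $x_i+y_i$ is strictly increasing in $i$.
\end{proof}

\subsection{Critical values}
Let $z_k$ be the midpoint of $J_k$.
We call $\sigma$ \emph{centered} if all $z_k$ are equal.
These are exactly the partitions appearing in~\eqref{id:I}.
A \emph{gap} is an open interval between consecutive roots of $P_\sigma$, and its \emph{height} is the maximum of $|P_\sigma|$ on it.

\begin{lemma}
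\label{lem:heights}
Let $j$ be a root of $P_\sigma$ in the interior of $J_1$.
If $j\ge z_k$ for all $k$, then the gap to the right of $j$ is at least as high as the gap to its left, and it is strictly higher unless $j=z_k$ for all $k$.
The mirror statement holds if $j\le z_k$ for all $k$.
\end{lemma}

\begin{proof}
For $0<u<1$ we have
\[
\left|\frac{Q_k(j+u)}{Q_k(j-u)}\right|=\prod_{i\in(J_k-j)\cap\Z}\left|\frac{u-i}{u+i}\right|.
\]
The factor for $i=0$ is $1$, and the factors for $i$ and $-i$ cancel when both occur.
If $j\ge z_k$, every remaining $i$ is negative and contributes a factor greater than $1$.
Such an $i$ exists if $j>z_k$.
Now multiply over $k$.
\end{proof}

\begin{lemma}
\label{lem:three}
If $|\sigma|\ge5$, then $P_\sigma$ has at least three distinct critical values.
\end{lemma}

\begin{proof}
The interval $J_1$ has length at least $3$.
By Lemma~\ref{lem:heights}, the first gap from the left is strictly higher than the second.
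If $\sigma$ is not a hook, then $0$ is a third critical value.
If $\sigma$ is a hook, then $J_1$ has length at least $4$.
The third gap is then no higher than the second, and $P_\sigma$ has opposite signs on these two gaps.
\end{proof}

The next result has one exception, which we record first.

\begin{ex}
\label{ex:33}
With $u=x(x+1)$, we have $P_{(3,3)}=u^2(u-2)$ and $H_{(3,3)}=144$.
Hence
\[
P_{(3,3)}+\tfrac{32}{27}=\big(u-\tfrac43\big)^2\big(u+\tfrac23\big)
\]
has exactly two simple roots.
The same holds for $(2,2,2)$, with $u=x(x-1)$.
\end{ex}

\begin{prop}
\label{prop:simple}
Let $|\sigma|\ge5$ and let $c$ be a nonzero rational number.
Then $P_\sigma-c$ has at least three simple roots, unless $\sigma$ is $(3,3)$ or $(2,2,2)$ and $c=-32/27$.
\end{prop}

\begin{proof}
Put $d=|\sigma|$, and let $r$ be the number of diagonal hooks.
Call a gap \emph{marked} if the critical value of $P_\sigma$ on it is $c$, and let $N$ be the number of marked gaps.
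By~\eqref{eq:rolle}, we must show that $d-2N\ge3$.
For a root $j$ of $P_\sigma$, let $m(j)$ be its multiplicity and $n(j)$ the number of marked gaps adjacent to it.
Then
\[
d-2N=\sum_j\delta(j),\qquad\text{where }\delta(j)=m(j)-n(j).
\]
If $m(j)$ is odd, then $P_\sigma$ changes sign at $j$, so $n(j)\le1$.
Hence $\delta(j)\ge0$ always, and $\delta(j)\ge2$ when $m(j)\ge3$.
Replacing $\sigma$ by $\sigma'$ reflects the roots and changes $c$ at most by a sign.

\medskip
\textbf{Case 1: $\sigma$ is centered.}
Let $z$ be the common midpoint.
By Lemma~\ref{lem:heights}, the heights increase strictly as we move away from $z$.
So $N\le2$, and two marked gaps must be mirror images.
This settles $d\ge7$.
If $d=5$, then $P_\sigma$ has opposite signs on mirror gaps, and $N\le1$.

Let $d=6$ and $N=2$.
Then $P_\sigma=\ph((x-z)^2)$ for a rational cubic $\ph$, and $\ph-c$ has a double root, which must be rational.
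The multiplicities of the roots of $P_\sigma$ are $(1,1,1,1,1,1)$, $(1,1,2,1,1)$, or $(1,2,2,1)$.
After a rational translation, $\ph(u)$ is respectively
\[
u(u-2)(u-6),\qquad u(u-1)(u-4),\qquad u^2(u-2).
\]
The first two derivatives have discriminants $112$ and $52$, so they have no rational root.
The third case is Example~\ref{ex:33}.

\medskip
\textbf{Case 2: $r\ge3$.}
A root in $J_3$ has $\delta\ge2$.
Write $J_2=[a,b]$, so that $m(a)=m(b)=2$.
We have $z_1\le b$ or $z_1\ge a$, and after reflecting we may assume $z_1\le b$.
Also $z_k<b$ for $k\ge2$.
The two gaps adjacent to $b$ thus have different heights, and $\delta(b)\ge1$.

\medskip
\textbf{Case 3: $r=2$ and $\sigma$ is not centered.}
After reflecting and translating, assume that $J_1=[0,w]$ and $1\le z_2<z_1=w/2$.
Let $A$ be the set of roots $j\le z_2$, and $B$ the set of roots $j\ge z_1$.
By Lemma~\ref{lem:heights}, the gaps adjacent to points of $A$ have distinct heights, so at most one is marked.
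The same is true for $B$.
Since $A$ contains $0$ and the left endpoint of $J_2$, we obtain
\[
\sum_{j\in A}\delta(j)\ge3-2,\qquad\sum_{j\in B}\delta(j)\ge\lfloor w/2\rfloor+1-2.
\]
This settles $w\ge6$.
If $w\le5$, then every gap is adjacent to a point of $A$ or $B$, so $N\le2$.
This settles $d\ge7$.

There remain $J_2=\{1\}$ and $w\in\{3,4\}$, where we need $N\le1$.
Here $P_\sigma=(x-1)Q_1$ and $B=\{2,\ldots,w\}$.
Two marked gaps would have to be $(0,1)$ and $(j,j+1)$ with $j\ge2$.
The signs on $(0,1)$ and $(2,3)$ are opposite, which leaves $w=4$ and $j=3$.
But $|Q_1(4-x)|=|Q_1(x)|$, while $|x-1|$ is larger on $(3,4)$ than on $(0,1)$.
These two gaps therefore have different heights.
\end{proof}

\section{Infinite families of equalities}
\label{sec:classification}

\subsection{The Bilu--Tichy criterion}
The Dickson polynomials are defined by $\Delta_n(z+a/z,a)=z^n+(a/z)^n$, where $a\ne0$.
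For $n\ge3$ the critical values of $\Delta_n(x,a)$ are the two square roots of $4a^n$; for $n=2$ only one of them occurs.
Let $a,b\in\Q^\times$, and let $p\in\Q[x]$ be nonzero.
The \emph{standard pairs} are the following, in either order:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{lll}
(1)&\big(x^m,\ ax^rp(x)^m\big),&0\le r<m,\ \gcd(r,m)=1,\ r+\deg p>0;\\
(2)&\big(x^2,\ (ax^2+b)p(x)^2\big);&\\
(3)&\big(\Delta_m(x,a^n),\ \Delta_n(x,a^m)\big),&\gcd(m,n)=1;\\
(4)&\big(a^{-m/2}\Delta_m(x,a),\ -b^{-n/2}\Delta_n(x,b)\big),&\gcd(m,n)=2;\\
(5)&\big((ax^2-1)^3,\ 3x^4-4x^3\big).&
\end{array}
\]

\begin{theorem}[{\cite[Thm.~1.1]{BT}}]
\label{thm:BT}
Let $f,g\in\Q[x]$ be nonconstant, and suppose that $f(x)=g(y)$ has infinitely many integer solutions.
Then $f=\ph\circ F$ and $g=\ph\circ G$ with $\ph,F,G\in\Q[x]$, where $(F,G)$ is a standard pair after a rational affine change of each variable.
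\end{theorem}

\begin{lemma}
\label{lem:common}
If in Theorem~\ref{thm:BT} we have $\deg f\ge3$ and $\deg g\ge2$, then $f$ and $g$ have a common critical value.
\end{lemma}

\begin{proof}
If $\deg\ph\ge2$, take a critical value of $\ph$.
Otherwise $\deg F\ge3$ and $\deg G\ge2$, and it suffices to treat the standard pair.
In (1), (2), and (5), both members have a multiple root.
In (3) and (4), all critical values of $F$ and $G$ are square roots of one number, and both square roots are critical values of $F$.
\end{proof}

\begin{prop}
\label{prop:anyg}
Let $|\sigma|\ge5$, and let $g\in\Q[y]$ have at least two distinct complex roots.
Suppose that $D_\sigma(x)=g(y)$ has infinitely many integer solutions.
Then $D_\sigma=\ph\circ F$ and $g=\ph\circ G$ with $\ph,F,G\in\Q[x]$ and $\deg F\le2$, unless $\sigma$ is $(3,3)$ or $(2,2,2)$ and $g$ is a quadratic with critical value $-2/243$.
\end{prop}

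\begin{proof}
Apply Theorem~\ref{thm:BT}.
If $\deg\ph\ge2$, we are done by Lemma~\ref{lem:decomp}.
Suppose that $\ph$ is linear.
By Lemma~\ref{lem:three}, $F$ has at least three critical values.
Powers, Dickson polynomials, and the members of (5) have at most two.
So the pair is of kind (1) or (2), with $G$ the power of a linear polynomial.

Put $c=\ph(0)$.
Then $c\ne0$, since $g$ has two distinct roots.
The polynomial $D_\sigma-c$ is a constant multiple of $F$, so it has at most one simple root in kind (1) and at most two in kind (2).
By Proposition~\ref{prop:simple} we are in Example~\ref{ex:33}.
Hence the pair is of kind (2), and $c=-32/(27\cdot144)=-2/243$.
\end{proof}

\subsection{Main result: the classification}
If one of the partitions is $(1)$, then~\eqref{eq:main} trivially has infinitely many solutions.
We exclude this case.

\begin{theorem}
\label{thm:classification}
Let $|\sigma|,|\tau|\ge2$.
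The equation $\dim\F{\sigma}{s}=\dim\F{\tau}{t}$ has infinitely many solutions if and only if, after possibly interchanging $(\sigma,s)$ and $(\tau,t)$, one of the following holds.
\begin{enumerate}
\item[(a)] $\sigma=(\al+m\mid\be)$ and $\tau=(\al\mid\be+m)$, where $m\ge0$ and
\[
\prod_k\binom{\al_k+m}{m}=\prod_k\binom{\be_k+m}{m}.
\]
\item[(b)] $\sigma$ is $(3,1)$ or $(2,1,1)$, and $\tau$ is $(1,1)$ or $(2)$.
\end{enumerate}
In \textup{(a)}, the solutions are exactly the pairs with $t=s+m$.
In \textup{(b)}, put $u=\binom{s+1}{2}$ for $\sigma=(3,1)$ and $u=\binom s2$ for $\sigma=(2,1,1)$.
The solutions are exactly the pairs with $t=u$ if $\tau=(1,1)$, and with $t=u-1$ if $\tau=(2)$.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
$\sigma$&$D_\sigma$, up to an integer translation&Critical values\\ \hline\hline
$(2)$, $(1,1)$&$x(x+1)/2$&$-1/8$\\ \hline
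$(3)$, $(1,1,1)$&$(x^3-x)/6$&$\pm\sqrt3/27$\\ \hline
$(2,1)$&$(x^3-x)/3$&$\pm2\sqrt3/27$\\ \hline
$(4)$, $(1,1,1,1)$&$x(x+1)(x+2)(x+3)/24$&$-1/24,\ 3/128$\\ \hline
$(3,1)$, $(2,1,1)$&$x(x+1)(x+2)(x+3)/8$&$-1/8,\ 9/128$\\ \hline
$(2,2)$&$x^2(x^2-1)/12$&$-1/48,\ 0$\\ \hline
\end{tabular}
\medskip
\caption{Partitions with two, three, or four boxes.}
\label{table:small}
\end{table}

\begin{proof}
The listed pairs are solutions by Proposition~\ref{prop:transfer} and~\eqref{id:II}.
There are no others in (a) and (b), since $s$ determines $t$ by monotonicity.

Conversely, suppose that there are infinitely many solutions, and that $|\sigma|\ge|\tau|$.
By Proposition~\ref{prop:transfer}, it suffices to show that (b) holds or that $D_\sigma(x)=D_\tau(x+m)$ for some $m\in\Z$.

\medskip
\textbf{Case 1: $|\sigma|\le4$.}
If $\sigma$ and $\tau$ are in the same row of Table~\ref{table:small}, we are done.
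Otherwise $|\sigma|\ge3$, and their rows share a critical value by Lemma~\ref{lem:common}.
The only such value is $-1/8$, which gives (b).

\medskip
\textbf{Case 2: $|\sigma|\ge5$.}
Apply Proposition~\ref{prop:anyg} with $g=D_\tau$.
The exception does not occur, by the first row of Table~\ref{table:small}.
Hence $D_\sigma=\ph\circ F$ and $D_\tau=\ph\circ G$, with $\deg G\le\deg F\le2$ and $\deg\ph\ge3$.
We claim that
\begin{equation}
\label{eq:pm}
D_\sigma(x)=D_\tau(\pm x+h)\qquad\text{for some }h\in\Q.
\end{equation}

If $F$ is linear, then $D_\sigma(x)=D_\tau(ax+h)$.
The map $x\mapsto ax+h$ takes a set of at least two consecutive integers onto a set of consecutive integers, so $a=\pm1$.

If $F$ is quadratic, we may adjust $\ph$ and $G$ so that $F=(x-z)^2$.
Then $z$ is the midpoint of the roots of $D_\sigma$.
The $v$ distinct roots of $\ph$ are therefore the first $v$ terms of one of the sequences
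\begin{equation}
\label{eq:squares}
0,\ 1,\ 4,\ 9,\ldots\qquad\text{or}\qquad\tfrac14,\ \tfrac94,\ \tfrac{25}4,\ \tfrac{49}4,\ldots,
\end{equation}
whose successive differences are $1,3,5,\ldots$ and $2,4,6,\ldots$.
If $G$ were linear, these roots would be equally spaced.
Then $v=2$ and $|\tau|=2$, contrary to $\deg\ph\ge3$.
So $G=a(y-\tilde z)^2+b$, and $u\mapsto au+b$ takes the first $v$ terms of one of the sequences~\eqref{eq:squares} onto the roots of $\ph$.

If $v\ge3$, then $a>0$ because the differences increase.
The ratio of the first two differences shows that the two sequences are the same.
Thus $a=1$ and $b=0$.
If $v=2$, then $|\sigma|=|\tau|\ge5$ forces both polynomials to have root multiplicities $(1,2,2,1)$.
Comparing multiplicities, we see that $u\mapsto au+b$ fixes $\frac14$ and $\frac94$, so again $a=1$ and $b=0$.
This proves~\eqref{eq:pm}.

By~\eqref{eq:pm}, the two polynomials have the same degree.
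Their leading coefficients are positive and agree up to sign, so they are equal.
Hence $t-s$ is bounded on the set of solutions.
Some value $m$ of $t-s$ occurs infinitely often, and then $D_\sigma(x)=D_\tau(x+m)$.
\end{proof}

\begin{cor}
\label{cor:count}
Let $E(X)$ count the quadruples $(\sigma,s,\tau,t)$ with $2\le|\sigma|\le s/2$, $2\le|\tau|\le t/2$, and
\[
\dim\F{\sigma}{s}=\dim\F{\tau}{t}\le X,
\]
other than those in Theorem~\ref{thm:classification}\textup{(a)} and \textup{(b)}.
Then $E(X)=O_\ep(X^\ep)$ for every $\ep>0$.
\end{cor}

\begin{proof}
By symmetry, assume $d=|\sigma|\ge|\tau|$.
Counting tableaux with distinct entries gives $X\ge\binom sd\ge(s/d)^d\ge2^d$.
So $d\le\log_2X$ and $s\le dX^{1/d}$.
There are $\exp(O(\sqrt{\log X}))$ possible pairs $(\sigma,\tau)$, and $s$ determines $t$.
The pairs with $d>2/\ep$ thus contribute $O_\ep(X^\ep)$.
The finitely many other pairs contribute $O_\ep(1)$, by Theorem~\ref{thm:classification}.
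\end{proof}

\section{Polynomials with many integer roots}
\label{sec:dense}

\subsection{\!\!\!}
For a nonconstant $f\in\C[x]$, let $\ell(f)$ be the number of its distinct roots.
If the roots are real, let $w(f)$ be the largest root minus the smallest.

\begin{dfn}
Let $0<\ep<1$.
We call $f$ \emph{$\ep$-dense} if all its roots are integers and
\[
w(f)\le\ep^{-1}\ell(f)^{2-\ep}.
\]
\end{dfn}

No condition is placed on the multiplicities.
Our first task is to find substitutes for Lemma~\ref{lem:decomp} and Proposition~\ref{prop:simple}.
We use the following form of the Bombieri--Pila bound, in which the dependence on the degree is essential for us.

\begin{theorem}[Binyamini--Cluckers--Novikov {\cite[Thm.~2]{BCN}}]
\label{thm:BCN}
There are absolute constants $C$ and $\kappa$ such that, for $H\ge2$, an irreducible curve of degree $e$ in $\C^2$ contains at most $Ce^2H^{1/e}(\log H)^\kappa$ integer points of $[-H,H]^2$.
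\end{theorem}

\subsection{Decompositions}

\begin{prop}
\label{prop:PTE}
Let $F\in\C[x]$ have degree $n\ge3$, and let $\theta_1,\ldots,\theta_v$ be distinct, with $v\ge2$.
Suppose that all roots of each $F-\theta_j$ are integers in $[0,w]$, where $w\ge3$.
Then
\[
nv=O\big(\sqrt w\,(\log w)^{\kappa+1}\big),
\]
with an absolute implied constant.
\end{prop}

\begin{proof}
We first bound $n$ by testing against a Chebyshev polynomial, a device used for similar problems in~\cite{BEK}.
Let $x_1,\ldots,x_n$ and $y_1,\ldots,y_n$ be the roots of $F-\theta_1$ and $F-\theta_2$.
By Newton's identities, $\sum T(x_i)=\sum T(y_i)$ for every polynomial $T$ of degree less than $n$.
Let $M$ be the largest of these roots.
It occurs in only one of the two lists.
Take
\[
T(x)=T_{n-1}\big(1+2(x-M+1)/w\big),
\]
where $T_{n-1}$ is the Chebyshev polynomial.
Then $|T|\le1$ at every root other than $M$, and so
\[
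2n\ge T_{n-1}(1+2/w)\ge\tfrac12\big(1+2/\sqrt w\big)^{n-1}.
\]
Hence $n-1\le\sqrt w\log(4n)$, which gives
\begin{equation}
\label{eq:nbound}
n=O(\sqrt w\log w).
\end{equation}

Next we count integer points on the curve $F(x)=F(y)$.
Let $\ell_j=\ell(F-\theta_j)$, so that $\sum_j(n-\ell_j)\le\deg F'<n$.
There are $\sum_j\ell_j^2$ pairs $(x,y)$ with $F(x)=F(y)\in\{\theta_1,\ldots,\theta_v\}$.
A line in the curve has the form $y=\zeta x+b$ with $\zeta^n=1$.
There is at most one for each $\zeta$, since $F$ is not periodic.
A line with $\zeta=\pm1$ contains at most $\sum_j\ell_j$ of our pairs, and any other line contains at most one.
The number of pairs on nonlinear components is therefore at least
\[
\sum_j\ell_j(\ell_j-2)-n\ \ge\ vn(n-2)-2n\sum_j(n-\ell_j)-n\ \ge\ \frac{vn^2}3-3n^2.
\]

If a component has degree $e\ge2$, then $ew^{1/e}=O(\sqrt w\log w)$.
This is clear for $e\le\log w$, and follows from~\eqref{eq:nbound} for $e>\log w$.
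The degrees of the components sum to at most $n$.
By Theorem~\ref{thm:BCN}, the nonlinear components contain $O(n\sqrt w(\log w)^{\kappa+1})$ of our pairs.
Comparing the two bounds and using~\eqref{eq:nbound} completes the proof.
\end{proof}

\begin{cor}
\label{cor:densedecomp}
Let $f$ be $\ep$-dense, with $\ell(f)$ sufficiently large in terms of $\ep$.
If $f=\ph\circ F$ and $\ell(\ph)\ge2$, then $\deg F\le2$.
\end{cor}

\begin{proof}
Otherwise, translate $x$ and apply Proposition~\ref{prop:PTE} to the roots of $\ph$, with $w=w(f)$.
We obtain $\ell(f)\le nv=O(\sqrt w(\log w)^{\kappa+1})$, contradicting density.
\end{proof}

\subsection{Critical values}

\begin{prop}
\label{prop:forty}
Let $f$ be $\ep$-dense, with $\ell(f)$ sufficiently large in terms of $\ep$.
Then $f-c$ has at least $40$ simple roots for every nonzero $c\in\C$.
\end{prop}

\begin{proof}
Put $d=\deg f$, $\ell=\ell(f)$, and $w=w(f)$.
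We may assume that $f$ is monic with roots in $[0,w]$.
Suppose that $f-c$ has fewer than $40$ simple roots.
By~\eqref{eq:rolle}, it has $N>(d-40)/2$ double roots, and $N<\ell$.
Thus $d<2\ell+40=O(w)$, and $c$ is a critical value, hence algebraic.
Every conjugate of $c$ is also attained at $N$ critical points.
Since $N>d/3$ for $d\ge120$, the minimal polynomial $\mu$ of $c$ over $\Q$ has degree at most $2$.
We can therefore write
\begin{equation}
\label{eq:qp}
\mu(f(x))=q(x)p(x)^2,
\end{equation}
where $p,q\in\Q[x]$ are monic and the roots of $q$ are the simple roots of $\mu\circ f$.
In particular $q$ is squarefree and $\deg q<80$.
If $q=1$, then $f=c+F^2$ for a polynomial $F$, and Corollary~\ref{cor:densedecomp} gives $d\le4$.
So $q$ is nonconstant.

We next bound the coefficients of $q$.
A root $\eta$ of $q$ satisfies $f(\eta)=f(\xi)$ for some critical point $\xi\in[0,w]$.
Then $|f(\eta)|\le w^d$, so $|\eta|\le2w$.
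Since $f'\in\Z[x]$ has leading coefficient $d$, the number $d\xi$ is an algebraic integer.
The monic integer polynomial $d^df(x/d)$ takes the same value at $d\eta$ and $d\xi$, so $d\eta$ is also an algebraic integer.
Consequently $Q=d^{80}q$ has integer coefficients of size $w^{O(1)}$.

At each root $j$ of $f$, equation~\eqref{eq:qp} gives $q(j)p(j)^2=\mu(0)\ne0$.
Fix one root $j_0$, and put $R(x)=Q(j_0)Q(x)$.
Then $R(j)$ is a perfect square for all $\ell$ roots $j$.
Only $O(\log w)$ primes divide the leading coefficient or the discriminant of $R$.
For every other odd prime $\pi$, Weil's bound~\cite[Ch.~11]{IK} gives
\[
\bigg|\sum_{x\bmod\pi}\Big(\frac{R(x)}{\pi}\Big)\bigg|\le80\sqrt\pi.
\]
Once $\pi$ exceeds an absolute constant, the roots of $f$ therefore avoid at least $\pi/3$ residue classes modulo $\pi$.

The large sieve~\cite[Thm.~7.14]{IK} implies that a set of integers in $[0,w]$ which avoids $\omega(\pi)$ classes modulo each prime $\pi\le\sqrt w$ has at most $(2w+1)/\sum_\pi(\omega(\pi)/\pi)$ elements.
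Hence $\ell=O(\sqrt w\log w)$, contradicting density.
\end{proof}

\subsection{Main result: components of small genus}
A polynomial of degree at least $2$ is \emph{indecomposable} if it is not a composition of two polynomials of degree at least $2$.
The following lemma collects known results.

\begin{lemma}
\label{lem:monodromy}
Let $\ph\in\C[x]$ be indecomposable of degree $n>31$.
Suppose that $\ph$ is not a power $x^n$ or a Chebyshev polynomial, up to composition on both sides with linear polynomials.
Then $(\ph(x)-\ph(y))/(x-y)$ is irreducible.
Moreover, if $g$ is nonconstant and $\ph(x)-g(y)$ is reducible, then $g=\ph\circ G$ for some $G\in\C[y]$.
\end{lemma}

\begin{proof}
By the classification of primitive monodromy groups of polynomials~\cite{Muller}, which rests on that of finite simple groups, the Galois group of $\ph(x)-z$ over $\C(z)$ is $A_n$ or $S_n$.
Double transitivity gives the first assertion.

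Fried~\cite[Prop.~2]{Fried} proved that if $f(x)-g(y)$ is reducible, then $f=f_1\circ f_2$ and $g=g_1\circ g_2$, where $f_1$ and $g_1$ have the same degree, at least $2$, and $f_1-z$ and $g_1-z$ have the same splitting field over $\C(z)$.
For $f=\ph$ we may take $f_1=\ph$.
Every subgroup of index $n$ in $A_n$ or $S_n$ is a point stabilizer.
So a root of $\ph-z$ and a root of $g_1-z$ generate the same field.
These two generators have the same unique pole, so each is a linear polynomial in the other.
Thus $g_1$ is $\ph$ composed with a linear polynomial.
\end{proof}

\begin{theorem}
\label{thm:dense}
For each $0<\ep<1$ there is a constant $\ell_0$ with the following property.
Let $f$ be $\ep$-dense with $\ell(f)\ge\ell_0$, and suppose that $f$ is not a proper power in $\C[x]$.
Let $g\in\C[y]$ have at least two distinct roots, and let $\Gamma$ be an irreducible component of the curve $f(x)=g(y)$ with geometric genus at most $1$.
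\begin{enumerate}
\item[(a)] There are decompositions $f=\ph\circ F$ and $g=\ph\circ G$, with $\deg F\le2$, such that $\Gamma$ lies on the curve $F(x)=G(y)$.
\item[(b)] If $g$ is also $\ep$-dense, then $\Gamma$ is a line $y=ax+b$ with $a,b\in\Q$, and $f(x)=g(ax+b)$.
\end{enumerate}
\end{theorem}

\begin{ex}
\label{ex:sharp}
Let $f(x)=\prod_{j=1}^\ell(x-j^2)$ and $g(y)=f(y^2)$.
Both have simple integer roots, with $w(f)<\ell(f)^2$ and $w(g)=\ell(g)$.
The curve $f(x)=g(y)$ contains the parabola $x=y^2$.
So the exponent $2-\ep$ cannot be replaced by $2$ in part (b).
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Write $f=\ph\circ F$ with $\ph$ indecomposable, and put $n=\deg\ph$ and $v=\ell(\ph)$.
Since $f$ is not a proper power, $v\ge2$.
By Corollary~\ref{cor:densedecomp}, $\deg F\le2$.
Hence $n\ge v\ge\ell(f)/2>31$, if $\ell_0$ is large.
By Proposition~\ref{prop:forty}, $\ph-c$ has at least $20$ simple roots for every $c\ne0$.

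For a nonconstant polynomial $h$, the roots of $h'$ at which $h\ne0$ have total multiplicity $\ell(h)-1$.
It follows that
\begin{equation}
\label{eq:trivial}
h-c\text{ has at least }\deg h-2(\ell(h)-1)\text{ simple roots, for every }c\ne0.
\end{equation}
It also follows that $\ph$ has a nonzero critical value.
A power or a Chebyshev polynomial has at most two simple points over each critical value.
So Lemma~\ref{lem:monodromy} applies to $\ph$.

\medskip
\textbf{Step 1: the curve $\ph(u)=g(y)$ is reducible.}
Suppose not.
The map $(x,y)\mapsto(F(x),y)$ from $\Gamma$ to this curve is nonconstant, so the curve has genus at most $1$.
By the Riemann--Hurwitz formula, a function of degree $D$ on its smooth projective model has total ramification at most $2D$.

Put $e=\deg g$ and $k=\ell(g)$.
The function $u$ has degree $e$.
Let $\eta$ be a root of $g'$ with multiplicity $i$ and $g(\eta)\ne0$, and let $u_0$ be a simple root of $\ph-g(\eta)$.
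Then $(u_0,\eta)$ is a smooth point, where $u$ has ramification index $i+1$.
Summing over these points and using~\eqref{eq:trivial}, and then doing the same for the function $y$, we obtain
\[
2e\ge(k-1)\max\{20,\ n-2(v-1)\},\qquad 2n\ge(v-1)\big(e-2(k-1)\big).
\]
With $A=e/(k-1)$ and $B=n/(v-1)$, these inequalities give
\[
A\ge10,\qquad 2A\ge(v-1)(B-2),\qquad 2B\ge A-2.
\]
The first and third give $B\ge2A/5\ge4$, so that $B-2\ge B/2\ge A/5$.
The second then gives $v\le11$, a contradiction.

\medskip
\textbf{Step 2: proof of (a).}
By Step~1 and Lemma~\ref{lem:monodromy}, we have $g=\ph\circ G$.
The map $(F,G)$ sends $\Gamma$ nonconstantly to the curve $\ph(u)=\ph(\tilde u)$.
This curve consists of the diagonal and one other irreducible component $Z$.
We must show that $Z$ has genus at least $2$.

The function $u$ has degree $n-1$ on $Z$.
The smooth points used in Step~1, now with $\ph$ in place of $g$, are off the diagonal and so lie on $Z$.
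If $Z$ had genus at most $1$, we would get
\[
2n>(v-1)\max\{20,\ n-2(v-1)\}.
\]
Then $B>10$ and $2B>(v-1)(B-2)>\frac45(v-1)B$, which forces $v\le3$.
This proves (a).

\medskip
\textbf{Step 3: proof of (b).}
We have $\ell(g)\ge v\ge\ell(f)/2$.
So Corollary~\ref{cor:densedecomp} applies to $g$, and $\deg G\le2$.
Thus $\ell(g)\le2v\le2\ell(f)$.
If $x$ is a root of $f$, then every solution of $G(y)=F(x)$ is a root of $g$, hence an integer.
The curve $F(x)=G(y)$ therefore has at least $\ell(f)$ integer points in a square of side $\ep^{-1}(2\ell(f))^{2-\ep}$.
By Theorem~\ref{thm:BCN}, applied after an integer translation, it cannot be an irreducible conic when $\ell_0$ is large.
Its degree is at most $2$, so $\Gamma$ is a line.

This line is not vertical, since $g$ is nonconstant.
Writing it as $y=ax+b$, we have $f(x)=g(ax+b)$.
At least two integers are sent to integers by $x\mapsto ax+b$, so $a,b\in\Q$.
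\end{proof}

\section{Classical Lie algebras and Bernstein degrees}
\label{sec:stable}

\subsection{Stable families}

\begin{dfn}
A \emph{stable family} is a sequence of simple modules of one of the following types, indexed by all sufficiently large $n$ (even $n$ for $\mathfrak{sp}_n$).
Here $\la$ and $\mu$ are fixed partitions, possibly empty.
\begin{enumerate}
\item The $\gl_n$-modules with highest weight $(\la_1,\la_2,\ldots,0,\ldots,0,\ldots,-\mu_2,-\mu_1)$.
\item The $\so_n$-modules, or the $\mathfrak{sp}_n$-modules, with highest weight $\la$.
\item The Specht modules of $S_n$ with shape $(n-|\la|,\la_1,\la_2,\ldots)$.
\item The modules with highest weight $n\omega$, where $\omega$ is a fundamental weight of a fixed classical simple Lie algebra.
\end{enumerate}
In each type the dimension is a polynomial $D(n)$.
We require $\deg D\ge2$.
\end{dfn}

\begin{lemma}
\label{lem:families}
Put $f(x)=D(x)$ in Types 1--3, and $f(x)=D(x/2)$ in Type 4.
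Then $f$ has only integer roots, at least one of them is simple, and $w(f)\le8\ell(f)$.
For each $L$, only finitely many stable families have $\ell(f)\le L$.
\end{lemma}

\begin{proof}
The formulas in Types 1 and 2 are due to El Samra and King~\cite{ESK}.
We use repeatedly that $\la_i-i$ is strictly decreasing in $i$ for any partition $\la$.

\medskip
\textbf{Type 1.}
By duality we may assume that $\mu$ is nonempty.
We have
\[
H_\la H_\mu\,D(x)=\prod_{(i,j)\in\la}(x-\mu'_i-\la'_j+i+j-1)\prod_{(i,j)\in\mu}(x+\mu_i+\la_j-i-j+1).
\]
Let $W$ be the largest of $\la_1,\la'_1,\mu_1,\mu'_1$.
All roots lie in $[-2W,2W]$.
The boxes in one row or column give distinct roots, so $\ell(f)\ge W$.
The constant $\mu_1+\la_1-1$ from $(1,1)\in\mu$ exceeds all the others, so it gives a simple root.

\medskip
\textbf{Type 2.}
For $\so_n$ we have
\[
H_\la\,D(x)=\prod_{\substack{(i,j)\in\la\\ i\ge j}}(x+\la_i+\la_j-i-j)\prod_{\substack{(i,j)\in\la\\ i<j}}(x-\la'_i-\la'_j+i+j-2).
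\]
Let $W=\max\{\la_1,\la'_1\}$.
All roots lie in $[-2W,2W]$.
The first column and the first row show that $\ell(f)\ge\max\{\la'_1,\la_1-1\}\ge W/2$.
The constant $2\la_1-2$ from $(1,1)$ exceeds all the others.
For $\mathfrak{sp}_n$, the roots are the negatives of the orthogonal roots for $\la'$.

\medskip
\textbf{Type 3.}
With $d=|\la|$, the hook length formula gives $H_\la D(x)=\prod_{i=1}^d(x-d-\la_i+i)$.
These are $d$ simple roots in $[0,2d]$.

\medskip
\textbf{Type 4.}
Let $r$ be the rank.
By the Weyl dimension formula, the roots of $f$ are the numbers $-2\operatorname{ht}(\gamma)/\langle\omega,\gamma\rangle$, for the positive coroots $\gamma$ with $\langle\omega,\gamma\rangle\ne0$.
Here $\langle\omega,\gamma\rangle\in\{1,2\}$ and $\operatorname{ht}(\gamma)<2r$, so the roots are integers in $[-4r,0]$.
The sum of the simple coroots in a connected subdiagram containing the node of $\omega$ is a coroot with $\langle\omega,\gamma\rangle=1$.
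These have all heights $1,\ldots,r$, so $\ell(f)\ge r$.
The root $-2$ comes only from the simple coroot at that node.

\medskip
In each type, the lower bound on $\ell(f)$ proves the last assertion.
\end{proof}

\begin{theorem}
\label{thm:stable}
For all but finitely many pairs of stable families, the dimension polynomials $D$ and $\widetilde D$ have the following property.
For every number field $K$ and every $\rho\in K^\times$, all but finitely many solutions $(x,y)\in K^2$ of
\[
D(x)=\rho\,\widetilde D(y)
\]
lie on lines $y=ax+b$, with $a,b\in\Q$, for which $D(x)=\rho\,\widetilde D(ax+b)$ is a polynomial identity.
\end{theorem}

\begin{proof}
The polynomials in Lemma~\ref{lem:families}, and their nonzero multiples, are $\frac18$-dense.
Each has a simple root and degree at least $2$, so it has two distinct roots and is not a proper power.
For all but finitely many pairs, one of the two polynomials has at least $\ell_0$ distinct roots.
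By Theorem~\ref{thm:dense}(b), every component of the curve is then a line of the stated kind or has genus at least $2$.
A curve of genus at least $2$ has finitely many points over any number field~\cite{Faltings}.
\end{proof}

\begin{ex}
\label{ex:pell}
Exceptional pairs exist besides those coming from~\eqref{id:II}.
The adjoint representations of $\mathfrak{sl}_s$ and $\so_t$ have equal dimension when $(2t-1)^2-8s^2=-7$.
This Pell equation has infinitely many solutions, including $(s,t)=(2,3)$, $(4,6)$, $(11,16)$, and $(23,33)$.
\end{ex}

\subsection{Wallach representations}
In Types I, II, and IIIa of~\cite{EH}, Enright--Shelton reduction takes the $k$th Wallach representation to the simple module with highest weight $k\zeta'$, where $\zeta'$ is a fundamental weight of a classical Lie algebra $\g'$.
The Bernstein degree of the former is the dimension of the latter; see~\cite{EW} and~\cite[Thm.~6.1]{EH}.
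For a fixed simple $\g'$ of rank at least $2$, these numbers are the degrees of the generic, skew-symmetric, or symmetric determinantal varieties with fixed coranks, and they form the dimensions of a stable family of Type 4.
Theorem~\ref{thm:stable} therefore applies to any two such sequences of degrees, and to one such sequence together with any other stable family.

\section{Open problems}

\begin{prob}
Give an effective bound for the solutions of~\eqref{eq:main} outside the families of Theorem~\ref{thm:classification}.
\end{prob}

Our argument gives no such bound, because Theorem~\ref{thm:BT} depends on Siegel's theorem.
The problem includes the equation $\binom sk=\binom tl$ for all fixed $2\le k<l$.

\begin{prob}
List the exceptional pairs in Theorem~\ref{thm:stable}, and classify the identities $D(x)=\widetilde D(ax+b)$ between stable families.
\end{prob}

For polynomial representations of $\gl_n$, with $\rho=1$ and integer ranks, Theorem~\ref{thm:classification} answers both questions.
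Example~\ref{ex:pell} shows that the general answer must include Pell equations, which do not occur there.

\end{document}
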